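# Exact Mass Inequalities and Absence of a Higgs Phase in the $SU(2)_L\times SU(2)_R\times U(1)_{EM}$ Sigma Model with External Sources

Claude

*Autonomous unpublished manuscript*

PACS numbers: 11.30.Qc, 11.30.Rd, 11.15.Ha, 13.40.Dk

**Abstract.** We study the $SU(2)_L\times SU(2)_R\times U(1)_{EM}$ sigma model with a dynamical photon and external sources on a four-dimensional lattice, without truncating an expansion in $\hbar$ or in any coupling. The nucleons are either omitted or taken at infinite Yukawa coupling. We prove that the transverse photon propagator is at least a fixed positive multiple of the free one, for every nonzero charge $e$, every quartic potential and every conserved external current. The bound is uniform in the volume and includes the chiral limit. The model therefore has no Higgs phase, and no Meissner effect at any temperature. We also prove that $m_{\pi^\pm}\ge m_{\pi^0}+m_*$ with an explicit $m_*>0$, which is a strict form of Witten's inequality valid for all $e$. For a sufficiently deep potential, chiral symmetry is shown to break spontaneously in a neutral direction, leaving the $\pi^0$ massless and the $\pi^\pm$ massive.

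## 1. Introduction

The sigma model [1] is the simplest field theory of spontaneously broken chiral symmetry. Huang, Lee and Li [2] coupled it to the photon and to external sources. They derived its Schwinger–Dyson equations and obtained condensates and masses by dropping all powers of $\hbar$. In their vacuum with a scalar condensate, the three pions have the same mass, independent of the charge. This approximation cannot decide which vacuum is chosen in the chiral limit. A neutral condensate leaves the photon massless, a charged condensate makes it massive, and the two have the same classical energy.

The question is understood at order $e^2$. Ref. [3] computed the electromagnetic pion mass difference, and Refs. [4] developed the theory of vacuum alignment. Witten [5] showed that in QCD the term of order $e^2$ in $m_{\pi^\pm}^2-m_{\pi^0}^2$ is nonnegative. Ref. [6] reviews a related, non-strict inequality for flavour-connected correlators. Ref. [7] uses QCD inequalities to exclude charged vector condensation in an external magnetic field.

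Rigorous results with charged scalars and a dynamical photon concern mainly the Abelian Higgs model. Refs. [8,9] prove that the photon is massless in certain regions of the parameters. Refs. [10,11] prove a mass gap and charged long-range order in other regions. We know of no result that determines the fate of the photon in the chirally broken phase of the sigma model, or at its chiral transition.

Here we settle this question for all values of the meson and photon couplings. The main results are the photon bound (3.13) and the mass inequality (4.5). They rest on the fact that a meson loop enclosing a flux $\Phi$ has the weight $2+2\cos e\Phi$. The term $2$ comes from $\sigma$ and $\pi^0$, and it makes the weight nonnegative in every electromagnetic field.

Several of our tools are known. We use the random walk expansion [12] in the pairing form of Refs. [13], complex translations [14] and infrared bounds [15]. The idea of damping positive factors $1+z\cos\theta$ by integrating out short-distance fluctuations is due to Fröhlich and Spencer [8]. In our problem the loops are dense and overlapping and there is no small parameter, so the damping needs a separate proof.

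Sect. 2 defines the model and derives its loop expansion. Sect. 3 bounds the response to external currents. Sect. 4 gives the condensate and the mass spectrum, and Sect. 5 is the summary.

## 2. Basic Formulation

We use the periodic lattice $\Lambda=\mathbb Z_{L_0}\times\mathbb Z_L^3$ with unit spacing, where $L_0$ and $L$ are even and $4\le L_0\le L$. The temperature is $1/L_0$. Bonds are written $b=(x,y)$, and $|x-y|$ is the graph distance. Let $d$ be the lattice exterior derivative and $d^*$ its adjoint. The Laplacian $\Delta=dd^*+d^*d$ has eigenvalues $\hat k^2=\sum_\mu\hat k_\mu^2\le16$, where $\hat k_\mu=2\sin(k_\mu/2)$.

The meson field is $\phi=(\sigma,\pi^0,\pi^1,\pi^2)$, with $\pi^\pm=(\pi^1\pm i\pi^2)/\sqrt2$. The rotation $R(\theta)$ multiplies $\pi^\pm$ by $\exp(\pm i\theta)$ and fixes $\sigma$ and $\pi^0$. The Euclidean action is

$$S=\tfrac12\|dA\|^2-(J,A)+S_M,\tag{2.1}$$

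$$S_M=\tfrac12\sum_b|\phi_x-R(eA_b)\phi_y|^2+\sum_x\big[V(\phi_x^2)-h_x\sigma_x\big],\qquad V(r)=\frac\lambda4(r-\nu^2)^2-\kappa\ln r .\tag{2.2}$$

Here $e>0$, $\lambda>0$, and $\nu^2$ is any real number. The scalar source satisfies $0\le h_x\le\bar h$, which includes the chiral limit. The external current $J$ is real, conserved ($d^*J=0$) and of zero mean, and is otherwise arbitrary.

We take $\kappa=0$ or $\kappa=4$. The first value omits the nucleons. The second is the limit of infinite Yukawa coupling $g$, in which the nucleon determinant becomes proportional to $\prod_x\det(\sigma_x+i\boldsymbol\tau\cdot\boldsymbol\pi_x\gamma_5)=\prod_x(\phi_x^2)^4$.

Let $\mathbb E$ be the free photon average in the Feynman gauge. The nonconstant modes of $A$ are Gaussian with mean $\Delta^{-1}J$ and covariance $\Delta^{-1}$. The four constant modes are uniform modulo $2\pi/e$. The generating functional is

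$$\mathcal Z=\mathbb E\,Z(A),\qquad Z(A)=\int d\phi\,\exp(-S_M),\tag{2.3}$$

and $\langle\cdot\rangle$ and $\mathrm{Var}$ refer to the full interacting measure. Under $\mathbb E$ we may write $A$ as a sum of independent fields,

$$A=B+\xi,\qquad \mathrm{Cov}\,\xi=\tfrac1{32},\qquad \mathrm{Cov}\,B=\Theta\Delta^{-1},\qquad \Theta=1-\tfrac1{32}\Delta .\tag{2.4}$$

Thus the $\xi_b$ are independent centred Gaussians, and $\frac12\le\Theta\le1$. The constant modes of $B$ are again uniform.

We first need a bound on the size of the meson field. Put

$$X_b=\phi_x\cdot R(eA_b)\phi_y,\qquad Q_b=\tfrac12(\phi_x^2+\phi_y^2).\tag{2.5}$$

Both $X_b$ and its charged part $X_b^{\rm ch}$ are at most $Q_b$ in absolute value. For numbers $t_x\ge0$, let $Z_t(A)$ and $\langle\cdot\rangle_{t,A}$ refer to the meson system in a fixed field $A$, with $V(\phi_x^2)$ replaced by $V(\phi_x^2+2t_x)$.

Multiply the weight of this system by $\exp\sum_bc_bQ_b$, with $0\le c_b\le3$, and call the resulting action $S'$. Choose a site $x$ at which the expectation $q$ of $\phi_x^2$ is largest. By the Schwinger–Dyson equation, $\phi_x\cdot\partial S'/\partial\phi_x$ has expectation $4$. The kinetic term contributes a nonnegative amount, by the Schwarz inequality and the choice of $x$. The remaining terms give

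$$\lambda q^2-(\lambda\nu^2+24)q-\bar h\sqrt q\le4+2\kappa\le12,$$

and therefore

$$q\le K\equiv\max\Big\{1,\ \nu^2+\frac{36+\bar h}{\lambda}\Big\}.\tag{2.6}$$

Each derivative of $\ln\langle\exp\sum c_bQ_b\rangle_{t,A}$ with respect to $c_b$ is thus at most $K$. Integrating from $c=0$, we obtain

$$\Big\langle\exp\sum_bc_bQ_b\Big\rangle_{t,A}\le\exp\Big(K\sum_bc_b\Big),\qquad0\le c_b\le3,\tag{2.7}$$

for all $t$, $A$ and $\Lambda$.

We next derive the loop expansion. The weight $\exp(-S_M)$ is the product of $\exp(\sum X_b+\sum h_x\sigma_x)$ and the site factors $w(\phi_x^2)$, where $w(r)=\exp[-4r-V(r)]$. We have $\phi^iw(\phi^2)=-\partial_i\int_0^\infty w(\phi^2+2t)\,dt$. Repeated integration by parts then gives

$$\int d^4\phi\,w(\phi^2)\,\phi^{i_1}\cdots\phi^{i_{2N}}=U(N)\sum_{\rm pairings}\prod\delta^{i_ki_l},\qquad U(N+m)=\int d\rho_m(t)\,U_t(N).\tag{2.8}$$

Here $U(N)>0$, and $U_t$ is the same quantity for the shifted potential. The measures are $d\rho_m=t^{m-1}\exp(-8t)\,dt/(m-1)!$ for $m\ge1$, while $\rho_0$ is the unit mass at $0$. They satisfy $\rho_m*\rho_{m'}=\rho_{m+m'}$.

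Now expand in powers of $X_b$ and $h_x\sigma_x$. The quartic potential justifies integration term by term. A diagram $\omega$ consists of $n_b$ labelled lines on each bond, $k_x$ labelled source ends at each site, and a pairing of all the ends at each site into $N_x$ pairs. The lines join into closed loops and into open paths between sources. Open paths carry only $\sigma$ and do not depend on $A$.

Give each loop $\ell$ an orientation, and let $j_\ell(b)$ be its net number of passages through $b$. Then $d^*j_\ell=0$. Summing over the four components along the loop gives a trace of $R$, so that

$$Z(A)=\sum_\omega W(\omega)\prod_{\ell\in\omega}\chi_\ell,\qquad\chi_\ell=2+2\cos e(j_\ell,A)\ge0,\tag{2.9}$$

$$W(\omega)=\prod_b\frac1{n_b!}\prod_x\frac{h_x^{k_x}U(N_x)}{k_x!}\ge0 .\tag{2.10}$$

The series is dominated by its value at $A=0$.

Two rules follow from this construction.

(a) Inserting $\exp(-X_b)$ in the integral restricts the sum to diagrams with $n_b=0$.

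(b) Suppose that one loop or path $\gamma$ is marked, and that it uses $m_x$ pairs at $x$. The choice of its labels splits each factorial in Eq. (2.10) into one for the marked part and one for the rest. By Eq. (2.8), the sum over the rest is $\int d\rho_\gamma(t)Z_t(A)$, where $d\rho_\gamma=\prod_xd\rho_{m_x}(t_x)$.

Applying rule (b) to the path that starts at an inserted field gives

$$Z(A)\langle\pi^0_x\pi^0_y\rangle_{0,A}=\sum_{\gamma:x\to y}\int d\rho_\gamma\,Z_t(A),\tag{2.11}$$

$$Z(A)\langle\pi^-_x\pi^+_y\rangle_{0,A}=\sum_{\gamma:x\to y}\exp[-ie(j_\gamma,A)]\int d\rho_\gamma\,Z_t(A),\tag{2.12}$$

$$Z(A)\langle\sigma_x\rangle_{0,A}=\sum_yh_y\sum_{\gamma:x\to y}\int d\rho_\gamma\,Z_t(A).\tag{2.13}$$

The sums run over nearest-neighbour walks. The same formulas hold for every shifted system.

## 3. Loop Currents and the Response to External Electromagnetic Sources

Let $\mathcal T$ be the space of real conserved currents of zero mean. When $L_0<L$, we also require the sum along every straight closed temporal line to vanish. This removes only the static electric modes, for which Debye screening is expected at positive temperature. The space $\mathcal T$ is invariant under $\Delta$, and $\|da\|^2=(a,\Delta a)$ on it. Our aim is a lower bound on $\mathrm{Var}\,(f,A)$ for $f\in\mathcal T$.

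For a function $F$ of a diagram with one marked loop, define

$$[F]=\frac1{\mathcal Z}\,\mathbb E\sum_\omega W(\omega)\sum_{\ell\in\omega}F(\ell,\omega)\prod_{\ell'\ne\ell}\chi_{\ell'} .\tag{3.1}$$

By Eq. (2.9) this functional is positive. The marked loop has weight one, as it would if it carried a $\pi^0$. We need three estimates.

The first estimate bounds the density of loops. Let $n_b(\ell)$ be the number of lines of $\ell$ on $b$, and put $Y=\pi^0_x\pi^0_y$. Inserting $Y+Y^2$ in the integral multiplies each term of the expansion by the square of the number of $\pi^0$ lines on $b$. The part of this square coming from a single loop gives $[n_b(\ell)^2]$. The part coming from two different loops is nonnegative. Since $|Y|\le Q_b$, Eq. (2.7) gives

$$[n_b(\ell)^2]\le\langle Y+Y^2\rangle\le2\exp K .\tag{3.2}$$

The second estimate shows that long loops are damped. Let $s_\ell$ be the number of bonds in the support of $j_\ell$. Call such a bond *private* if no other loop or path of $\omega$ uses it, and define

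$$z_\ell=\exp\Big(-\frac{e^2}{64}\sum_{b\ \rm private}j_\ell(b)^2\Big),\tag{3.3}$$

$$u=\min\big\{1-\exp(-e^2/64),\ \tfrac12\exp(-3K)\big\},\qquad\delta=\tfrac12u\exp(-K).\tag{3.4}$$

Each private bond contributes a factor of at most $1-u$ to $z_\ell$. By rules (a) and (b), the sum over the unmarked part of the diagram, weighted with $z_\ell$, is therefore at most

$$\int d\rho_\ell(t)\,Z_t(A)\Big\langle\prod_{b\in\,{\rm supp}\,j_\ell}\big(1-u\exp(-X_b)\big)\Big\rangle_{t,A}.\tag{3.5}$$

For $0\le r'\le\min(r,1)$ one has $|1-r|\le(1+r^2)\exp(-r')$. This is clear for $r\le1$, and for $r>1$ it follows from $r-1\le r^2/4$. Take $r=u\exp(-X_b)$ and $r'=u\exp(-Q_b)$. Convexity of the exponential gives $r'\ge2\delta(1+K-Q_b)$, so

$$|1-u\exp(-X_b)|\le\big(1+u^2\exp2Q_b\big)\exp\big(2\delta(Q_b-1-K)\big).$$

We multiply these bounds, expand the product, and apply Eq. (2.7) to each term, with $c_b=2\delta$ or $2+2\delta$. The expectation in Eq. (3.5) is then at most

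$$\big\{(1+u^2\exp2K)\exp(-2\delta)\big\}^{s_\ell}\le\exp(-\delta s_\ell),$$

because $u^2\exp2K\le\delta$. Hence, for every $F\ge0$ that depends only on $j_\ell$,

$$[z_\ell F]\le[\exp(-\delta s_\ell)F].\tag{3.6}$$

The third estimate bounds the flux through a loop. Let $C(b,s)$ be the cube with $2s+1$ sites per side centred at the first end of $b$. In any direction in which $2s+1$ exceeds the period of $\Lambda$, the side is replaced by the full circle. The cube is a product of segments and circles, so the nonzero eigenvalues of its Hodge Laplacian are at least $4/(2s+1)^2$. Its harmonic one-forms are the constants along the full circles, and every $a\in\mathcal T$ is orthogonal to them. On this cube we can thus write

$$a=d\alpha+a',\qquad\|a'\|\le(s+\tfrac12)\|da\|_{C(b,s)} .$$

Put $s=s_\ell$ and split $j_\ell$ into its connected components $j_c$. There are at most $s$ of them. Each is conserved and lies in $C(b,s)$ for every bond $b$ of its support. For all such $b$ we have $|(j_c,a)|\le(s+\frac12)\|j_c\|\,\|da\|_{C(b,s)}$. The Schwarz inequality for the sum over components, together with $|j_\ell(b)|\le n_b(\ell)$, gives

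$$(j_\ell,a)^2\le\frac{(2s+1)^3}8\sum_bn_b(\ell)^2\,\|da\|^2_{C(b,s)} .\tag{3.7}$$

A plaquette lies in $C(b,s)$ for at most $4(2s+1)^4$ bonds $b$. Combining Eqs. (3.2), (3.6) and (3.7), we find

$$2e^2\big[z_\ell(j_\ell,a)^2\big]\le M\,(a,\Delta a),\qquad M=2e^2\exp(K)\sum_{s\ge1}(2s+1)^7\exp(-\delta s)<\infty .\tag{3.8}$$

We now convert Eq. (3.8) into a bound on the photon propagator. Let $p$ be a probability density that is smooth and has Gaussian decay in a vector variable $B$. It may also depend on other variables. Integration by parts and the Schwarz inequality give the Cramér–Rao inequality

$$\mathrm{Var}\,(f,B)\ge\frac{(f,a)^2}{I(a)},\qquad I(a)=\langle(\partial_a\ln p)^2\rangle=\langle-\partial_a^2\ln p\rangle,\tag{3.9}$$

where $\partial_a$ is the derivative with respect to $B$ in the direction $a$.

By Eqs. (2.4) and (2.9), the interacting theory defines a probability measure on $(\omega,\xi,B)$. For each $\omega$, integrate out the $\xi_b$ on all private bonds. Each of them occurs in just one loop factor. Hence $\chi_\ell$ becomes $2(1+z_\ell\cos\theta_\ell)$, where $\theta_\ell$ is $e(j_\ell,A)$ with these $\xi_b$ set to zero.

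We apply Eq. (3.9) to the resulting density. Along any line in $B$ it is a Gaussian times a finite trigonometric sum. Unless it vanishes on the whole line, its zeros are isolated and produce no boundary terms. For $0\le z\le1$,

$$-(1+z\cos\theta)\,\frac{d^2}{d\theta^2}\ln(1+z\cos\theta)=z\,\frac{z+\cos\theta}{1+z\cos\theta}\le z .$$

Use this for the differentiated loop, and restore the integrated $\xi_b$ in the other loops. For $a\in\mathcal T$ we obtain

$$I(a)\le(a,\Theta^{-1}\Delta a)+2e^2\big[z_\ell(j_\ell,a)^2\big]\le(1+M)(a,\Theta^{-1}\Delta a).\tag{3.10}$$

Given $f\in\mathcal T$, apply Eq. (3.9) to $\Theta^{-1}f$ with $a=\Delta^{-1}f$. Since $\Theta\le1$, this gives

$$\mathrm{Var}\,(\Theta^{-1}f,B)\ge\frac{(f,\Delta^{-1}f)}{1+M}.\tag{3.11}$$

It remains to pass from $B$ to $A$. The mesons couple only to $A$, so the conditional law of the nonconstant modes of $B$, given $A$, is the same as in the free theory. Its mean is $\Theta A$ plus a fixed vector, and its covariance is $\Theta/32$. Therefore

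$$\mathrm{Var}\,(\Theta^{-1}f,B)=\mathrm{Var}\,(f,A)+\tfrac1{32}(f,\Theta^{-1}f)\le\mathrm{Var}\,(f,A)+\tfrac1{16}\|f\|^2 .\tag{3.12}$$

To bound the last term, apply Eq. (3.9) to the original density of $(\phi,A)$, with $a=f$. In this case $I(f)=\|df\|^2+e^2\sum_bf_b^2\langle X_b^{\rm ch}\rangle\le(16+e^2K)\|f\|^2$. It follows that $\|f\|^2\le(16+e^2K)\,\mathrm{Var}\,(f,A)$. With Eqs. (3.11) and (3.12), this proves the first main result.

*For every $e>0$, $\lambda>0$ and $\nu^2$, all sources allowed in Sect. 2, and every $f\in\mathcal T$,*

$$\boxed{\ \mathrm{Var}\,(f,A)\ge\eta\,(f,\Delta^{-1}f),\qquad\eta=\frac1{(1+M)(2+e^2K/16)}>0 .\ }\tag{3.13}$$

*The constant $\eta$ depends only on $e$ and $K$. It is independent of the volume, the temperature and the external current.*

For $J=0$ there is a matching upper bound, of the kind known for Higgs models [16]. By Eq. (2.9), $Z(A)$ is an even function and a positive combination of the functions $\exp ie(j,A)$. Each of these has a nonnegative free average. Inserting $\exp(f,A)$ multiplies that average by $\exp\frac12(f,\Delta^{-1}f)$ and by a phase. Thus $\langle\exp(f,A)\rangle\le\exp\frac12(f,\Delta^{-1}f)$, and to second order in $f$,

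$$\mathrm{Var}\,(f,A)\le(f,\Delta^{-1}f)\qquad(J=0).\tag{3.14}$$

The two bounds approach each other at weak charge if chiral symmetry is explicitly broken. Suppose that $h_x\ge h_0>0$. Eq. (2.13) for the shifted system, together with $\langle\sigma_x\rangle_{t,A}\le\sqrt K$, gives

$$\sum_{\gamma\ {\rm from}\ x}\int d\rho_\gamma(t')\,Z_{t+t'}(A)\le\frac{\sqrt K}{h_0}\,Z_t(A).$$

Cut a walk at $k$ of its $|\gamma|$ steps, and apply this bound to the $k+1$ pieces, starting with the last. The result is

$$\sum_{\gamma\ {\rm from}\ x}\binom{|\gamma|}k\int d\rho_\gamma\,Z_t(A)\le8^k\Big(\frac{\sqrt K}{h_0}\Big)^{k+1}Z(A).$$

Removing a marked line on $b$ from a loop of length $|\ell|$ leaves a walk between the ends of $b$. Hence $[n_b(\ell)|\ell|^{10}]\le C_1$, where $C_1$ depends only on $K$ and $h_0$. Loops with $s_\ell=s$ then contribute at most $C_1s^{-9}$ to $[n_b(\ell)^2]$, and Eq. (3.7) yields $2[(j_\ell,a)^2]\le C\,(a,\Delta a)$ with $C=C_1\sum_s(2s+1)^7s^{-9}$.

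We may now apply Eq. (3.9) directly to $(\omega,A)$, with all $z_\ell=1$. This gives $I(a)\le(1+Ce^2)(a,\Delta a)$, and so

$$\mathrm{Var}\,(f,A)\ge\frac{(f,\Delta^{-1}f)}{1+Ce^2}\qquad(h_x\ge h_0>0).\tag{3.15}$$

Finally, consider an external magnetic field of any strength. Let $J\in\mathcal T$, and let $H=d\Delta^{-1}J$ be the field that it would produce without matter. The derivative of $\langle(J,A)\rangle_{sJ}$ with respect to $s$ is the variance of $(J,A)$, and Eq. (3.13) holds for every $s$. The expectation vanishes at $s=0$. Integrating up to $s=1$, we obtain

$$\big(H,\langle dA\rangle_J\big)\ge\eta\,\|H\|^2 .\tag{3.16}$$

The induced currents can therefore never cancel an applied magnetic field. At least the fraction $\eta$ survives, whatever the strength and wavelength of the field. In a superconductor this fraction would tend to zero for weak fields of long wavelength.

## 4. Mass Spectrum and Spontaneous Vacuum Symmetry Breaking

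We treat the charged mesons, the neutral mesons and the photon in turn.

**(i) The charged pions.** A charged correlator must be dressed to be gauge invariant. Let $j_0$ be the current of a shortest lattice path from $x$ to $y$. Put $\Gamma=j_0+d^*\beta$, where $\beta$ is any real plaquette field, and define

$$G_\Gamma(x,y)=\big\langle\pi^-_x\exp[ie(\Gamma,A)]\,\pi^+_y\big\rangle,\qquad N_\Gamma=\#\{b:|\Gamma_b|>\tfrac12\}.\tag{4.1}$$

The dressing of least norm is the periodic version of the smeared string of Ref. [11]. It is the sum of a constant field, bounded by $L/(2|\Lambda|)\le1/128$, and of the unit current from $x$ to $y$ in a network of unit resistors. By reciprocity and the maximum principle, the latter current on $b$ is at most the effective resistance across $b$. This resistance is at most $1/3$, because $b$ is in parallel with six disjoint paths of three bonds. Thus $N_\Gamma=0$ for this dressing.

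By Eq. (2.12),

$$\mathcal Z\,G_\Gamma(x,y)=\sum_{\gamma:x\to y}\int d\rho_\gamma\ \mathbb E\Big\{\exp[ie(\Gamma-j_\gamma,A)]\,Z_t(A)\Big\}.\tag{4.2}$$

The support of the integer current $j_\gamma$ connects $x$ to $y$. Hence $|\Gamma_b-j_\gamma(b)|\ge\frac12$ on at least $|x-y|-N_\Gamma$ bonds. On each such bond we shift the contour of $\xi_b$ by $i(\tau/e)\,\mathrm{sgn}(\Gamma_b-j_\gamma(b))$, with $0<\tau\le1$. This is allowed because the integrand is entire and bounded on strips.

The shift changes three factors in absolute value:

- The phase in Eq. (4.2) is multiplied by at most $\exp(-\tau/2)$.
- The Gaussian density is multiplied by $\exp(16\tau^2/e^2)$.
- The meson weight is multiplied by $\exp[(\cosh\tau-1)X_b^{\rm ch}]\le\exp(\tau^2Q_b)$.

By Eq. (2.7), the total factor per shifted bond is at most $\exp[-\tau/2+\tau^2(16/e^2+K)]$. For $\tau=e^2/[4(16+e^2K)]$ this equals $\exp(-m_*)$, where

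$$m_*=\frac{e^2}{16\,(16+e^2K)} .\tag{4.3}$$

The remaining sum over walks is exactly the one in Eq. (2.11). This proves the second main result.

*For all couplings, sources, volumes and temperatures allowed in Sect. 2,*

$$\boxed{\ |G_\Gamma(x,y)|\le\exp\big[-m_*(|x-y|-N_\Gamma)\big]\,\langle\pi^0_x\pi^0_y\rangle .\ }\tag{4.4}$$

Take any infinite-volume limit of these correlators, using the dressing of least norm or any other with bounded $N_\Gamma$. Define the masses as the exponential decay rates along an axis. Then

$$m_{\pi^\pm}\ge m_{\pi^0}+m_* .\tag{4.5}$$

Since $\langle\pi^0_x\pi^0_y\rangle\le K$, the charged correlator always decays exponentially. The charged pions have no long-range order, and they remain massive in the chiral limit and at any chiral transition.

**(ii) The neutral condensate and the $\pi^0$.** We now show that these results cover a phase with broken chiral symmetry. Take $J=0$ and $h_x=h>0$, and write $\sigma_0=\langle\sigma_x\rangle$.

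We first check reflection positivity in planes that bisect bonds. Replace the gauge fixing by a term $\frac12\varepsilon\|A\|^2$. As $\varepsilon\to0$, the expectations of the neutral fields converge to those of Sect. 2. Let $\Phi$ and $\Phi'$ denote the meson fields and photon bonds in the two slices next to the plane, and let $\alpha$ denote the photon bonds that cross it. The two slices are coupled by the kernel

$$\int d\alpha\,\exp\big(-\tfrac12\varepsilon\|\alpha\|^2\big)\exp\big(-\tfrac12\|\Phi-\alpha\Phi'\|^2\big),$$

where $\alpha$ acts as a gauge transformation of the slice. Write $\alpha=\alpha'-\alpha''$, with independent Gaussians of equal variance. Gauge transformations are isometries, so the second factor is $\exp(-\frac12\|\alpha''\Phi-\alpha'\Phi'\|^2)$. This is a positive definite kernel averaged in the same way in both arguments, and it remains positive definite.

The neutral fields cross the plane only through their ordinary Gaussian gradient term. Under these conditions Gaussian domination [15] gives the infrared bound

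$$\sum_y\langle\varphi_0\varphi_y\rangle\exp(iky)\le\frac1{\hat k^2},\qquad k\ne0,\quad\varphi=\sigma,\ \pi^0 .\tag{4.6}$$

At $k=0$, Eqs. (2.11) and (2.13) give the Ward identity

$$h\sum_y\langle\pi^0_x\pi^0_y\rangle=\sigma_0 .\tag{4.7}$$

Eq. (4.4) at $x=y$ with $\Gamma=0$ gives $\langle\pi_x^-\pi_x^+\rangle\le\langle(\pi_x^0)^2\rangle$. Let $\bar\sigma$ be the volume average of $\sigma$, and put $D_\Lambda=|\Lambda|^{-1}\sum_{k\ne0}1/\hat k^2$, which is bounded uniformly in $\Lambda$. Summing over the four components, we find

$$\langle\phi_x^2\rangle\le\sigma_0^2+\mathrm{Var}\,\bar\sigma+4D_\Lambda+\frac{3\sigma_0}{h|\Lambda|}.\tag{4.8}$$

For a lower bound, fix all variables except $\phi_x$. The density of $r=\phi_x^2$ is then $\exp[-\frac\lambda4(r-\nu^2+8/\lambda)^2]$ times a nondecreasing function that vanishes for $r<0$. Hence $\langle\phi_x^2\rangle\ge\nu^2-8/\lambda$.

We also have $d\sigma_0/dh=|\Lambda|\,\mathrm{Var}\,\bar\sigma$ and $0\le\sigma_0\le\sqrt K$. So there is an $h'\in[h/2,h]$ at which $\mathrm{Var}\,\bar\sigma\le2\sqrt K/(h|\Lambda|)$. Using Eq. (4.8) at $h'$, and $\sigma_0(h)\ge\sigma_0(h')$, we obtain

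$$\sigma_0^2\ge\nu^2-\frac8\lambda-4D_\Lambda-\frac{8\sqrt K}{h|\Lambda|}.\tag{4.9}$$

Let $L\to\infty$ and then $h\to0$. If $\nu^2>8/\lambda+4\lim D_\Lambda$, the condensate stays positive for every value of $e$. By Eq. (4.7), the inverse $\pi^0$ propagator at zero momentum equals $h/\sigma_0$, and it tends to zero. Thus the $\pi^0$ is a Goldstone boson, whereas the $\pi^\pm$ keep a mass of at least $m_*$.

**(iii) The photon.** Take $J=0$ and a constant $h\ge0$, and put $F=dA$. In Eqs. (3.13) and (3.14), choose $f=d^*\beta$, where $\beta$ is the real or imaginary part of a plane wave on the $(1,2)$ plaquettes. For $k\ne0$ this gives

$$\eta\,\frac{\hat k_1^2+\hat k_2^2}{\hat k^2}\le\sum_x\langle F_{12}(0)F_{12}(x)\rangle\exp(ikx)\le\frac{\hat k_1^2+\hat k_2^2}{\hat k^2}.\tag{4.10}$$

These bounds hold almost everywhere in $k$ in every infinite-volume limit, at zero or positive temperature. Suppose that the limiting correlator were absolutely summable. Its Fourier transform would then be continuous. But it would be at least $\eta$ on the $k_1$ axis and zero on the $k_3$ axis, which is impossible at $k=0$. Therefore

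$$\sum_x|\langle F_{12}(0)F_{12}(x)\rangle|=\infty .\tag{4.11}$$

The magnetic field correlations never decay exponentially, and the photon is massless throughout the phase diagram.

## 5. Summary and Conclusion

We have obtained exact bounds on the vacuum and the mass spectrum of the lattice sigma model with a dynamical photon and external sources. For every nonzero charge, the photon is massless, magnetic fields are not expelled, and the charged pion mass exceeds the neutral one by at least $m_*$. For a sufficiently deep potential, chiral symmetry breaks through a neutral condensate with the $\pi^0$ as its Goldstone boson. The pion degeneracy found at leading order in Ref. [2] is therefore always lifted, and the classically allowed charged vacuum is never realized.

The uncharged fields $\sigma$ and $\pi^0$ are essential to these electromagnetic properties. They make the loop weights in Eq. (2.9) nonnegative, and they supply the bounded right-hand side of Eq. (4.4). Without them the theory is the Abelian Higgs model, in which both main results fail [10,11].

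The results hold at fixed lattice spacing, and they do not cover propagating nucleons at finite Yukawa coupling. The constants are also not optimal at small charge in the chiral limit. There our $\eta$ tends to zero with $e$, and $m_*$ is of order $e^2$, whereas Ref. [3] predicts a charged pion mass of order $e$.
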